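\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\tb{\mathsf{b}}
\def\tc{\mathsf{c}}
\def\td{\mathsf{d}}
\def\te{\mathsf{e}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Hyperbolic attractors without generalized dimensions]{Hyperbolic attractors without generalized fractal dimensions and the shortest distance between orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real-analytic hyperbolic attractor in dimension three whose SRB measure has no correlation dimension, and no generalized dimension of any order $q\geq2$. The number $2$ can be replaced by any number larger than $1$, and dimension three is optimal. We also construct planar self-affine measures, strongly separated, strongly irreducible and dominated, whose lower and upper generalized dimensions are close to $0$ and $1$ respectively. For these exponentially mixing systems, the exponent of the shortest distance between $k$ typical orbits does not converge, for any $k\geq2$.
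\end{abstract}

\maketitle

\section{Introduction}

Since the work of Grassberger, Hentschel and Procaccia \cite{GP,HP}, chaotic attractors have been measured through the scaling of their correlation integrals. For a compactly supported probability measure $\mu$ and $q>1$, put
\[
I_q(\mu,r)=\int\mu(B(x,r))^{q-1}\,d\mu(x).
\]
The lower and upper generalized dimensions, or $L^q$ dimensions, of $\mu$ are
\[
\underline D_q(\mu)=\liminf_{r\to0}\frac{\log I_q(\mu,r)}{(q-1)\log r},\qquad
\overline D_q(\mu)=\limsup_{r\to0}\frac{\log I_q(\mu,r)}{(q-1)\log r}.
\]
If they agree, their common value is written $D_q(\mu)$. The correlation dimension is $D_2(\mu)$.

These numbers govern how close independent orbits come to each other. For a measure preserving system $(X,T,\mu)$, let
\[
m_n(x_1,\dots,x_k)=\min_{0\leq i_1,\dots,i_k<n}\operatorname{diam}\{T^{i_1}x_1,\dots,T^{i_k}x_k\}.
\]
Extending the case $k=2$ of \cite{BLR}, Barros and Rousseau \cite{BR} proved that, for rapidly mixing systems such that $D_k(\mu)$ exists and is positive,
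\begin{equation}\label{law}
\lim_{n\to\infty}\frac{\log m_n(x_1,\dots,x_k)}{-\log n}=\frac{k}{(k-1)D_k(\mu)}\qquad\text{almost surely.}
\end{equation}
Later work treats random and slowly mixing systems \cite{GRS,RT}, finer almost sure bounds \cite{KKPT,Sh}, and limit distributions for interval maps \cite{ACFS}. The estimation of dimensions by extreme value theory \cite{FV} rests on the same power law.

Rapid mixing is a classical property of Gibbs measures of uniformly hyperbolic systems. The existence of $D_q$ is known only in special cases. It holds for Gibbs measures on conformal repellers and on hyperbolic sets of surfaces \cite{PW,Si,Pe}, and for all self-conformal measures \cite{PS}. For self-affine measures it holds for carpet-like systems \cite{FW,Fr} and, when $q\leq2$ and the contractions are strong enough, for almost every choice of translations \cite{Fa}. For the pointwise dimension the question is settled: it exists almost everywhere for every hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism \cite{BPS}. To our knowledge, it was not known whether $D_q$ exists for the SRB measure of every hyperbolic attractor, or for every self-affine measure.

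We show that both answers are negative. For every $q_0>1$ we construct a real-analytic Smale--Williams solenoid whose SRB measure satisfies
\[
\underline D_q(\mu)<\overline D_q(\mu)\qquad\text{for all }q\geq q_0.
\]
For every $\eta>0$ we construct a strongly separated self-affine measure in the plane with
\[
\underline D_q(\mu)\leq\frac{q}{q-1}\,\eta\qquad\text{and}\qquad\overline D_q(\mu)\geq1-\eta\qquad\text{for all }q>1.
\]
For suitable $q_0$ and $\eta$, the limit in \eqref{law} then fails to exist almost surely, for every $k\geq2$. So neither uniform hyperbolicity nor analyticity can replace the hypothesis that $D_k(\mu)$ exists.

The two constructions share one idea. A nonconformal system can crush a heavy piece of the measure into a small ball, provided the long direction of that piece is aligned with the direction that is later contracted most. We arrange that this alignment happens only along one distinguished orbit, and that repeating it gains little. We then choose that orbit with divergent Birkhoff averages, so that the alignment is efficient at some scales and inefficient at others.

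The closest negative results that we know concern the box dimension of sets. Jurga \cite{Ju} showed that it need not exist for invariant sets of a nonconformal expanding map, and Banaji and Rutar \cite{BaRu} showed the same for infinitely generated self-conformal sets. There the irregularity is put into the symbolic model. Here the symbolic model is a Bernoulli shift on finitely many symbols. We borrow the cancellation of matrix norms by an exchange of directions, which goes back to Ma\~n\'e (see \cite{BM}), and the bound periods of Benedicks and Carleson \cite{BC}.

Section~\ref{sec-sol} states the result on attractors and Section~\ref{sec-aff} the result on self-affine measures. Section~\ref{sec-dist} draws the consequences for the shortest distance between orbits. The self-affine theorem is proved in Section~\ref{sec-proofaff}, and the other statements in Section~\ref{sec-proof}.

\section{Generalized dimensions of hyperbolic attractors}\label{sec-sol}

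Let $\T=\R/\mathbb Z$ and let $\D\subset\R^2$ be the closed unit disc. Let $\ell$ be a large integer, $E(x)=\ell x$ on $\T$, and $b(x)=\frac12(\cos2\pi x,\sin2\pi x)$. Given a smooth map $A:\T\to GL_2(\R)$ with $\|A(x)\|\leq3\ell^{-3}$, define
\begin{equation}\label{solenoid}
F(x,v)=\big(E(x),\,b(x)+A(x)v\big),\qquad (x,v)\in\T\times\D.
\end{equation}
The map $F$ embeds the solid torus in its interior, and $\bigcap_nF^n(\T\times\D)$ is a mixing, uniformly hyperbolic attractor. Its SRB measure $\mu$ is the unique invariant measure that projects to Lebesgue measure on $\T$. It is also the measure of maximal entropy.

\begin{theorem}\label{thsol}
Let $\beta\geq20$ be an even integer. There are an integer $\ell$ and a matrix $A$ of trigonometric polynomials such that the SRB measure of \eqref{solenoid} satisfies, for every $q\geq1+30/\beta$,
\[
\underline D_q(\mu)\leq1+\frac1{\beta(q-1)}+\frac1{4\beta}
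\qquad\text{and}\qquad
\overline D_q(\mu)\geq1+\frac1{\beta(q-1)}+\frac1{2\beta}.
\]
In particular $D_q(\mu)$ exists for no such $q$.
\end{theorem}

The choice $\beta=30$ gives one attractor that works for all $q\geq2$. By \cite{Si,Pe}, there is no such hyperbolic attractor on a surface.

\begin{remark}
The empirical measures of Lebesgue almost every orbit in $\T\times\D$ converge to $\mu$. Its correlation sums therefore converge to $I_2(\mu,r)$ for all but countably many $r$. Hence the double limit by which Grassberger and Procaccia define the correlation dimension does not exist for these orbits.
\end{remark}

\begin{remark}
The examples are not claimed to persist under perturbation, and we do not decide whether $D_q$ exists for generic attractors. We also leave open whether a single example can work for all $q>1$. We do not treat $q<1$ or the box dimension.
\end{remark}

\section{Self-affine measures}\label{sec-aff}

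Let $f_1,\dots,f_p$ be invertible affine contractions of $\R^2$, and let $(w_i)$ be a positive probability vector. The associated self-affine measure is the unique probability measure with $\mu=\sum_iw_i(f_i)_*\mu$. The system is \emph{strongly separated} if the sets $f_i(\operatorname{supp}\mu)$ are disjoint. It is \emph{strongly irreducible} if the linear parts preserve no finite union of lines. It is \emph{dominated} if the ratio of the singular values of products of $n$ linear parts grows exponentially in $n$, uniformly. Under these three conditions the pointwise dimension of $\mu$ is given by its entropy and Lyapunov exponents \cite{BHR}.

\begin{theorem}\label{thaff}
For every $\eta\in(0,1)$ there is a strongly separated, strongly irreducible and dominated self-affine measure $\mu$ on $\R^2$ such that
\begin{enumerate}[(i)]
\item for arbitrarily small $r$, some set of diameter less than $r$ has measure at least $r^\eta$;
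\item for arbitrarily small $r$, every ball of radius $r$ has measure at most $r^{1-\eta}$.
\end{enumerate}
Consequently $\underline D_q(\mu)\leq\eta q/(q-1)$ and $\overline D_q(\mu)\geq1-\eta$ for all $q>1$.
\end{theorem}

By \cite{PS}, this cannot happen on the line. The measure $\mu$ is a Bernoulli measure for the piecewise affine expanding map equal to $f_i^{-1}$ on $f_i(\operatorname{supp}\mu)$. So the theorem also gives a Gibbs measure without generalized dimensions on a planar repeller.

\section{Shortest distance between $k$ orbits}\label{sec-dist}

When $D_k(\mu)$ does not exist, the results of \cite{BR} confine the exponent of $m_n$ to an interval. We need to know that both endpoints are reached. Let $X\subset\R^N$ be compact and assume:

\smallskip
(H) There are $C>0$ and $\vartheta<1$ such that, for all Lipschitz functions $\varphi,\psi$ and all $n\geq1$,
\[
\Big|\int\varphi\cdot\psi\circ T^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\leq C\vartheta^n\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}.
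\]

\begin{proposition}\label{propdist}
Let $k\geq2$. If (H) holds and $\underline D_k(\mu)>0$, then $\mu^k$-almost surely
\[
\limsup_{n\to\infty}\frac{\log m_n}{-\log n}=\frac k{(k-1)\underline D_k(\mu)},\qquad
\liminf_{n\to\infty}\frac{\log m_n}{-\log n}=\frac k{(k-1)\overline D_k(\mu)}.
\]
\end{proposition}

This is a variant of the moment arguments of \cite{BR,GRS,KKPT}, and we include the short proof. Both of our systems satisfy (H), by \cite{Bo}; the solid torus is viewed as a subset of $\R^4$. For the solenoid, $\underline D_k(\mu)\geq1$ because $\mu$ projects to Lebesgue measure. For the self-affine measure, $\underline D_k(\mu)>0$ by strong separation. We obtain the following.

\begin{corollary}
For the attractor of Theorem~\ref{thsol} with $\beta=30$ and every $k\geq2$, the sequence $\log m_n/(-\log n)$ fails to converge $\mu^k$-almost surely. For the repeller of Theorem~\ref{thaff} and every $k\geq2$, $\mu^k$-almost surely,
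\[
\limsup_{n\to\infty}\frac{\log m_n}{-\log n}\geq\frac1\eta,\qquad
\liminf_{n\to\infty}\frac{\log m_n}{-\log n}\leq\frac k{(k-1)(1-\eta)}.
\]
\end{corollary}

\section{Proof of the self-affine case}\label{sec-proofaff}

For the rest of the paper, fix a sequence $(\omega_i)_{i\geq1}$ in $\{0,1\}$ whose partial sums $\nu(n)=\omega_1+\dots+\omega_n$ satisfy
\begin{equation}\label{omega}
\liminf_{n\to\infty}\nu(n)/n=0,\qquad\limsup_{n\to\infty}\nu(n)/n=1.
\end{equation}

\subsection{The construction}
Let $\eps=\eta/10$. Choose an even integer $K\geq4/\eps$, an integer $H\geq(K+5)/\eps^2$, and a multiple $L$ of $100$ with $\log_L100\leq\eps$. The maps will have four \emph{types} $\tb,\tc,\td,\te$. Those of type $\tau$ have linear part $L^{-1}M_\tau$, where
\[
M_\tb=\begin{pmatrix}1&0\\0&L^{-H}\end{pmatrix},\quad
M_\tc=\begin{pmatrix}1&\frac12\\0&L^{-K}\end{pmatrix},\quad
M_\td=\begin{pmatrix}1&-\frac12\\\frac1{10}&\frac1{10}\end{pmatrix},\quad
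M_\te=\begin{pmatrix}1&-\frac t{10}\\0&\frac1{10}\end{pmatrix},
\]
and $t\in[-1,1]$ is chosen below. For $|\theta|\leq1$, the row vector $(1,\theta)M_\tau$ equals $(1,\phi_\tau(\theta))$ times a factor in $[0.9,1.1]$. This factor is $1$ unless $\tau=\td$, and
\[
\phi_\tb(\theta)=L^{-H}\theta,\quad
\phi_\tc(\theta)=\tfrac12+L^{-K}\theta,\quad
\phi_\td(\theta)=\frac{\theta-5}{\theta+10},\quad
\phi_\te(\theta)=\frac{\theta-t}{10}.
\]
On $[-1,1]$ we have $\frac1{10}\leq\phi_\td'\leq\frac15$. The images of $[-1,1]$ under $\phi_\tb$ and $\phi_\te$ lie in $[-\frac15,\frac15]$. Its images under $\phi_\tc$ and $\phi_\td$ lie in $[\frac25,\frac35]$ and $[-\frac23,-\frac4{11}]$. Each of these last two is therefore at distance at least $\frac1{10}$ from the other three images and from the point $1$.

Put $\sigma_i=\tc$ if $\omega_i=1$ and $\sigma_i=\td$ if $\omega_i=0$. Let $t$ be the unique point of
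\[
\bigcap_{m\geq1}\phi_{\sigma_1}\circ\dots\circ\phi_{\sigma_m}([-1,1]).
\]

Let $\mathcal D=\{0,10,20,\dots,L/10-10\}$, a set of $L/100$ \emph{digits}. With $(z_\tc,z_\td,z_\te)=(-\frac12,0,\frac12)$, the maps of the system are
\begin{align*}
v&\mapsto L^{-1}M_\tau v+\big(\tfrac12+j/L,\ z_\tau\big),&&\tau\in\{\tc,\td,\te\},\quad j\in\mathcal D,\\
v&\mapsto L^{-1}M_\tb v+\Big(0,\ \sum_{i=1}^{H+1}j_iL^{-i}\Big),&&j_1,\dots,j_{H+1}\in\mathcal D.
\end{align*}
A random map is obtained by choosing its type uniformly and then its digits independently and uniformly. The measure $\mu$ is the law of $\lim_n g_1\circ\dots\circ g_n(0)$, where $g_1,g_2,\dots$ are independent random maps. We denote their types by $\tau_1,\tau_2,\dots$

The maps send $[-1,1]^2$ into itself. The first family sends it within distance $2/L$, in the supremum norm, of the translation vector. The second sends it onto rectangles of width $2/L$ and height $2L^{-H-1}$, centred on the vertical axis and spaced by at least $10L^{-H-1}$. All the images are disjoint, so the system is strongly separated.

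The cone of row vectors spanned by $(1,\theta)$, $|\theta|\leq1$, is mapped strictly into itself, which gives domination. The only common periodic point of $\phi_\tb$ and $\phi_\tc$ on the projective line is $\infty$, and $\phi_\td(\infty)=1$. This gives strong irreducibility.

Given $\theta_0\in[-1,1]$, define $\alpha_n$ and $\theta_n$ by
\begin{equation}\label{alphatheta}
(1,\theta_0)\,L^{-n}M_{\tau_1}\cdots M_{\tau_n}=\alpha_n(1,\theta_n).
\end{equation}
Then $\theta_n=\phi_{\tau_n}(\theta_{n-1})$ and $0.9/L\leq\alpha_n/\alpha_{n-1}\leq1.1/L$.

\begin{proof}[Proof of Theorem~\ref{thaff}(i)]
Take $m$ with $\nu(m)\geq m/2$, and put $s=Km/2$ and $r=L^{-s}$. Fix maps $g_1,\dots,g_{m+1}$ of types $\sigma_m,\dots,\sigma_1,\te$, in this order. For every $\theta_0\in[-1,1]$ we have $|\theta_m-t|\leq2L^{-K\nu(m)}$, and so $|\theta_{m+1}|\leq r$.

Every composition of $s$ maps of type $\tb$ sends $[-1,1]^2$ into $\Sigma=[-r,r]\times[-1,1]$. By \eqref{alphatheta} with $\theta_0=\pm1$, each of the two forms $(y,z)\mapsto y\pm z$ varies by at most $4\alpha_{m+1}r\leq r/2$ on $g_1\circ\dots\circ g_{m+1}(\Sigma)$. So this set has diameter less than $r$. Its measure is at least
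\[
(L/25)^{-(m+1)}\,4^{-s}\geq L^{-2m-\eps s}\geq r^{2\eps}\geq r^\eta.
\]
By \eqref{omega}, $m$ can be taken arbitrarily large.
\end{proof}

\subsection{Scales at which the measure is spread out}
From now on $\theta_0=1$. We condition on the sequence of types. A \emph{run} is a maximal block of consecutive types $\tb$, and we may assume that all runs are finite. If $(y,z)$ is the random point, then $y+z$ is a constant plus a linear combination of the digits, which are independent. Say that a digit has \emph{level} $u$ if its coefficient has modulus $L^{-u-1}$. Put $s_n=-\log_L\alpha_n$, so that $|s_{n+1}-s_n-1|\leq\log_L2$. By \eqref{alphatheta}:
\begin{itemize}
\item if $\tau_{n+1}\neq\tb$, the digit of $g_{n+1}$ has level $s_n$;
\item the digits of a run occupying the positions $n_0+1,\dots,n_0+j$ have the levels
\[
s_{n_0}+h+i,\qquad 0\leq i<j(H+1),\qquad\text{where } h=-\log_L|\theta_{n_0}|\geq0.
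\]
\end{itemize}
We call $h$ the \emph{depth} of the run. A run starting at the first position has depth $0$.

\begin{lemma}\label{lemdepth}
If a run is preceded by a maximal block of $m\geq1$ types different from $\tb$, its depth satisfies $h\leq K\nu(m)+\eps(m+1)\leq(K+1)m$.
\end{lemma}

\begin{proof}
If $\tau_{n_0}\in\{\tc,\td\}$, then $|\theta_{n_0}|\geq\frac13$. Suppose that $\tau_{n_0}=\te$, so that $\theta_{n_0}=(\theta_{n_0-1}-t)/10$. Let $m'\geq0$ be maximal such that $\tau_{n_0-i}=\sigma_i$ for $1\leq i\leq m'$. Then $m'<m$. With $\Phi=\phi_{\sigma_1}\circ\dots\circ\phi_{\sigma_{m'}}$ we have $\theta_{n_0-1}=\Phi(\theta')$ and $t=\Phi(t')$. Here $t'\in\phi_{\sigma_{m'+1}}([-1,1])$, while $\theta'$ either equals $1$ or lies in the image associated with another type. Hence $|\theta'-t'|\geq\frac1{10}$. Since $\Phi'\geq10^{-m'}L^{-K\nu(m')}$, we get $|\theta_{n_0}|\geq10^{-m-1}L^{-K\nu(m)}$.
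\end{proof}

\begin{lemma}\label{lemselect}
Let $N$ be large, with $K\nu(2N)\leq\eps N$. For every sequence of types with finite runs, there are at least $(1-8\eps)N$ digits whose levels are at most $N-1$ and differ pairwise by at least $1-\log_L2$.
\end{lemma}

\begin{proof}
Call a run of length $j$ and depth $h$ \emph{long} if $h+4\leq\eps jH$, and \emph{short} otherwise. An initial run is long. By Lemma~\ref{lemdepth} and the choice of $H$, a short run has length at most $\eps m$, where $m$ is the length of the preceding block. So the short runs with $n_0\leq2N$ have total length at most $2\eps N$. The same lemma shows that every run with $n_0\leq2N$ has depth at most $4\eps N$.

We move a pointer $n$, starting from $0$, for as long as $s_n\leq N-1$. This condition implies $n\leq2N$. The rules are the following.
\begin{enumerate}[(a)]
\item If $\tau_{n+1}\neq\tb$, select the digit of $g_{n+1}$ and move to $n'=n+1$.
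\item If the position $n+1$ belongs to a short run, move to $n'=n+1$.
\item If it belongs to a long run, select all digits of that run of level at least $s_n$. Then move to the first $n'$ with $s_{n'}\geq s_{n_0}+h+j(H+1)$.
\end{enumerate}
The digits selected in a move have levels between $s_n$ and $s_{n'}-1+\log_L2$. The required spacing follows.

It remains to count the selected digits of level at most $N-1$. The moves divide $[0,N-1]$ into intervals $[s_n,s_{n'}]$, the last of which is truncated. A move (a) gives one digit for a length at most $1+\eps$. The moves (b) cover a total length at most $2\eps N$.

In a move (c), the selected levels form a progression of step $1$. It starts at or below $s_n+h+1$ and ends at or above $s_{n'}-3$. So the number of digits is at least the length of the interval minus $h+4$, whether or not the interval is truncated. If it is not truncated, its length is at least $j(H+1)-j=jH$, so that $h+4$ is at most $\eps$ times this length. If it is truncated, we use $h\leq4\eps N$.

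Altogether we get at least $(1-\eps)(N-1-2\eps N)-4\eps N-4\geq(1-8\eps)N$ digits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thaff}(ii)]
By \eqref{omega}, there are arbitrarily large $N$ as in Lemma~\ref{lemselect}. Put $r=L^{-N}$. Condition on the types and on all digits other than those given by the lemma. Let $c_1,\dots,c_M$ be the coefficients of the remaining digits, in order of decreasing modulus. Then $|c_{i+1}|\leq2|c_i|/L$ and $|c_M|\geq r$.

If two choices of these digits first differ at the index $i$, the corresponding values of $y+z$ differ by at least
\[
10|c_i|-\frac L{10}\sum_{i'>i}|c_{i'}|\geq9|c_i|\geq9r.
\]
On a ball of radius $r$, the form $y+z$ varies by less than $3r$. So the conditional probability of such a ball is at most
\[
(L/100)^{-M}\leq L^{-(1-\eps)(1-8\eps)N}\leq r^{1-\eta}.
\]
Averaging proves (ii).

Finally, (i) gives $I_q(\mu,r)\geq r^{\eta q}$ along one sequence of scales, and (ii) gives $I_q(\mu,r)\leq r^{(1-\eta)(q-1)}$ along another. These are the stated bounds on the dimensions.
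\end{proof}

\section{Proofs of the main results}\label{sec-proof}

For a matrix-valued function $A$ on $\T$, write $A^m(x)=A(E^{m-1}x)\cdots A(x)$. For $x\in\T$, $|x|$ denotes the distance from $x$ to $0$. Fix an even $\beta\geq20$ and put
\[
K=24\beta^2,\qquad\gamma=1-1/\beta.
\]
The integer $\ell$ is a multiple of $32$, large in terms of $\beta$. The main step is to produce a cocycle whose smallest norm has no exponential rate.

\begin{proposition}\label{propcocycle}
There is a matrix $A$ of trigonometric polynomials, everywhere invertible and with $\|A\|\leq3\ell^{-3}$, that has the following properties.
\begin{enumerate}[(a)]
\item For all $m\geq1$ and $\rho>0$, $\ \Leb\{x:\|A^m(x)\|<\rho\}\leq\ell^{4m/\beta}\rho^{\gamma/\beta}$.
\item If $K\nu(n)\leq n/2$, then $\|A^m(x)\|\geq\ell^{-(\beta+5)n}$ for all $x$ and all $m\leq n$.
\item Suppose that $\nu(n)\geq n/2$, and let $r=\ell^{-Kn/2}$. Then there is a set of Lebesgue measure at least $r^{1/\beta}$, each point of which has a preimage $y$ under $E^{2n+1}$ with $\|A^{2n+1}(y)\|\leq r/4$.
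\end{enumerate}
\end{proposition}

\subsection{A smooth model and its analytic replacement}
Consider the sets
\begin{gather*}
J_-=\{|x|\leq\tfrac1{20\ell}\},\qquad J_0=\{|x-\tfrac14|\leq\tfrac1{50}\},\qquad J_1=\{|x-\tfrac12|\leq\tfrac1{50}\},\\
U=\{|x|\leq\tfrac18\},\qquad V=\{\tfrac1{8\ell}\leq|x|\leq\tfrac18\}.
\end{gather*}
For an interval $J$, let $\lambda J$ be the concentric interval $\lambda$ times as long. Define
\[
x_*=\frac1{32}+\sum_{i\geq1}\frac{1+\omega_i}4\,\ell^{-i}.
\]
For $i\geq1$, the point $E^ix_*$ is within $1/\ell$ of the centre of $J_{\omega_i}$. Therefore
\begin{equation}\label{orbit}
|E^ix_*-x_*|\geq\tfrac15,\qquad\text{and}\qquad|x-E^ix_*|\leq\tfrac1{100}\ \Longrightarrow\ x\in J_{\omega_i}.
\end{equation}
Choose $C^\infty$ functions $a,c:\T\to(0,1]$ and $\chi:\T\to[0,1]$ such that:
\begin{itemize}
\item $a=\ell^{-K}$ on $2J_-$, and $a(x)=1$ when $|x|\geq\frac1{8\ell}$;
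\item $c=1$ on $U$, $c=\ell^{-\beta-1}$ on $2J_0$, and $c=\ell^{-K}$ on $2J_1$;
\item $\chi\leq ac$, $\chi=1$ on $V$, and $\chi$ vanishes exactly on $J_-\cup J_0\cup J_1$.
\end{itemize}
The model is
\[
G=\begin{pmatrix}a&g\\ \frac12&c\end{pmatrix},\qquad g(x)=\chi(x)\sin^\beta\big(\pi(x-x_*)\big).
\]
Its entries lie in $[0,1]$, and $\det G\geq ac/2>0$. Also
\begin{equation}\label{gbounds}
\chi(x)\,|x-x_*|^\beta\leq g(x)\leq\pi^\beta|x-x_*|^\beta.
\end{equation}

\begin{lemma}\label{lemanalytic}
There is a matrix $\widehat G$ of trigonometric polynomials, everywhere invertible and with $\|\widehat G\|\leq3$, such that for all $m\geq1$ and $x\in\T$,
\[
4^{-m}\|G^m(x)\|\leq\|\widehat G^m(x)\|\leq4^m\|G^m(x)\|.
\]
\end{lemma}

\begin{proof}
We look for $\widehat G$ close to $G$ and conjugate to a cocycle whose entries are comparable with those of $G$. Let $C^\beta=C^\beta(\T)$ and $W=\frac32J_-\cup\frac32J_0\cup\frac32J_1$. For $\phi\in C^\beta$ put $P_\phi=\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$. For a $C^\beta$ matrix $G'$, let $\Gamma(G',\phi)$ be the upper right entry of $(P_\phi\circ E)^{-1}G'P_\phi$.

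The function $\Gamma(G',\phi)$ is a polynomial in $\phi$, $\phi\circ E$ and the entries of $G'$. So $\Gamma$ is a smooth map between Banach spaces. We have $\Gamma(G,0)=g$, and the derivative with respect to $\phi$ at $(G,0)$ is
\[
\Delta\phi=a\phi-c\,\phi\circ E.
\]

We claim that for every $\psi\in C^\beta$ there is $\phi\in C^\beta$ with $\Delta\phi=\psi$ on $W$. For $|x|\leq\frac3{40}$, set
\[
\phi_-(x)=-\sum_{j\geq1}\ell^{-K(j-1)}\psi(x/\ell^j),
\]
and extend $\phi_-$ to a $C^\beta$ function supported in $U$. Then $\Delta\phi_-=\psi$ on $\frac32J_-$. Let $\zeta$ be a smooth function, independent of $\ell$, equal to $1$ on $\frac32J_0\cup\frac32J_1$ and supported in $2J_0\cup2J_1$. On its support, $c$ is locally constant and at most $\ell^{-\beta-1}$. The operator $\phi\mapsto\zeta c\,\phi\circ E$ therefore has norm $O(1/\ell)$ on $C^\beta$. So the equation
\[
\phi=\phi_-+\zeta\,(\psi+c\,\phi\circ E)
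\]
has a solution. It equals $\phi_-$ on $U$ and satisfies $\phi-c\,\phi\circ E=\psi$ on $\frac32J_0\cup\frac32J_1$. This proves the claim.

Define $R:C^\beta\to C^\beta(W)\times\R^\beta$ by $Rh=(h|_W,h(x_*),\dots,h^{(\beta-1)}(x_*))$. It is onto, since $x_*\notin W$. By the claim, the range of $R\Delta$ has finite codimension, and it is therefore closed. Trigonometric polynomials are dense in $C^\beta$. Hence there is a finite-dimensional space $\mathcal P$ of them such that $(\phi,p)\mapsto R(\Delta\phi+p)$ is onto from $C^\beta\times\mathcal P$. This map is the derivative at $0$ of $\Psi_G$, where
\[
\Psi_{G'}(\phi,p)=R\,\Gamma\Big(G'+\left(\begin{smallmatrix}0&p\\0&0\end{smallmatrix}\right),\phi\Big).
\]

We use Graves' theorem \cite{Gr} in the following form. Suppose that a $C^1$ map $\Psi$ between Banach spaces has surjective derivative at $0$, and fix a neighbourhood of $0$. Then every map sufficiently $C^1$-close to $\Psi$ near $0$ takes the value $\Psi(0)$ in that neighbourhood.

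Take for $G'$ a matrix of trigonometric polynomials very close to $G$ in $C^\beta$. We obtain small $\phi$ and $p$ with $\Psi_{G'}(\phi,p)=Rg$. Put
\[
\widehat G=G'+\left(\begin{smallmatrix}0&p\\0&0\end{smallmatrix}\right),\qquad\widetilde G=(P_\phi\circ E)^{-1}\widehat GP_\phi.
\]
Both matrices are as close to $G$ in $C^\beta$ as we wish. In particular $\widehat G$ is invertible and $\|\widehat G\|\leq3$.

Let $\tilde g$ be the upper right entry of $\widetilde G$. It equals $g$ on $W$. By Taylor's formula,
\[
|\tilde g(x)-g(x)|\leq\|\tilde g-g\|_{C^\beta}|x-x_*|^\beta.
\]
Since $\chi$ is bounded below outside $W$, \eqref{gbounds} shows that we can ensure $|\tilde g-g|\leq g/2$ everywhere. The other entries of $G$ are strictly positive. So we can ensure $\frac12G\leq\widetilde G\leq2G$ entrywise, and $\|P_\phi^{\pm1}\|\leq\sqrt2$. The lemma follows because $\widetilde G^m=(P_\phi\circ E^m)^{-1}\widehat G^mP_\phi$.
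\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcocycle}]
Take $A=\ell^{-3}\widehat G$. By Lemma~\ref{lemanalytic}, it is enough to estimate $G^m$.

The entries of $G^m(x)$ are sums, over paths $(i_0,\dots,i_m)\in\{1,2\}^{m+1}$, of the nonnegative weights $\prod_{j<m}G(E^jx)_{i_{j+1}i_j}$. Staying in state $1$ has weight $a$, and staying in state $2$ has weight $c$. Passing from $1$ to $2$ has weight $\frac12$, and passing from $2$ to $1$ has weight $g$.

The \emph{standard path} is in state $2$ at time $j$ exactly when $E^jx\in U$. At each step its weight is $1$ or $\frac12$, unless $E^jx\in U$ and $E^{j+1}x\notin U$. In that case $E^jx\in V$, and the weight is $g(E^jx)\geq|E^jx-x_*|^\beta$. So the $j$-th step always has weight at least $|E^jx-x_*|^\beta$. In particular,
\begin{equation}\label{stdpath}
\|G^m(x)\|\geq\prod_{j<m}|E^jx-x_*|^\beta.
\end{equation}

\smallskip
\emph{Proof of (a).} Here $C$ denotes constants depending only on $\beta$. Let $\psi_t(x)=|x-t|^{-\gamma}\geq1$, and let $\mathcal Lh(x)=\ell^{-1}\sum_{Ey=x}h(y)$. In $\mathcal L\psi_t(x)$, the preimage nearest to $t$ contributes $\ell^{\gamma-1}\psi_{Et}(x)$, and the others contribute at most $C$ in total. So $\mathcal L\psi_t\leq C\psi_{Et}$.

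If $t=E^ix_*$ with $i\geq1$, then \eqref{orbit} gives $\psi_{x_*}\psi_t\leq10(\psi_{x_*}+\psi_t)$. The operator $\mathcal Mh=\mathcal L(\psi_{x_*}h)$ thus satisfies $\mathcal M\psi_t\leq C(\psi_{Ex_*}+\psi_{Et})$ for all these $t$. Starting from $1\leq\psi_{Ex_*}$, we get by induction
\[
\int\prod_{j<m}|E^jx-x_*|^{-\gamma}\,dx=\int\mathcal M^m1\,dx\leq C^m.
\]
By \eqref{stdpath} and Markov's inequality,
\[
\Leb\{\|A^m\|<\rho\}\leq C^m\big((4\ell^3)^m\rho\big)^{\gamma/\beta}\leq\ell^{4m/\beta}\rho^{\gamma/\beta}.
\]

\smallskip
\emph{Proof of (b).} Let $j<m$ be the first time at which $|E^jx-x_*|\leq\frac1{100}\ell^{-(m-j)}$, and put $j=m$ if there is no such time. For $i<j$, let $p_i\geq0$ be the least integer with $|E^ix-x_*|>\frac1{100}\ell^{-p_i}$. Then $p_i\leq m-i$.

For $1\leq h<p_i$ we have $|E^{i+h}x-E^hx_*|\leq\frac1{100}$, and hence $|E^{i+h}x-x_*|>\frac1{100}$ by \eqref{orbit}. So $i+h\neq j$, and $p_{i+h}=0$. The intervals $[i,i+p_i)$ are therefore disjoint and contained in $[0,j)$. Consequently the first $j$ steps of the standard path have weight at least $(100\,\ell)^{-\beta j}$.

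If $j<m$, the standard path is in state $2$ at time $j$, and we continue it by staying in state $2$. We have $c(E^jx)=1$, and $E^{j+h}x\in J_{\omega_h}$ for $1\leq h<m-j$. So the remaining steps have weight at least $\ell^{-(\beta+1)(m-j)-K\nu(n)}$. In all cases,
\[
\|A^m(x)\|\geq(4\ell^3)^{-n}\,100^{-\beta n}\,\ell^{-(\beta+1)n-K\nu(n)}\geq\ell^{-(\beta+5)n}.
\]

\smallskip
\emph{Proof of (c).} Put $\delta=r^{1/\beta}=\ell^{-12\beta n}$. Take a real number $x'$ with $|x'-x_*|\leq\delta$, and let $y=x'/\ell^n$. The points $y,Ey,\dots,E^{n-1}y$ lie in $J_-$, and $E^hx'\in J_{\omega_h}$ for $1\leq h\leq n$. At all these points $g$ vanishes. Consider a path of nonzero weight for $G^{2n+1}(y)$. There are three cases.
\begin{itemize}
\item It is in state $1$ at time $n$. Then it was in state $1$ at all earlier times, and its weight is at most $\ell^{-Kn}\leq r$.
\item It is in state $2$ at time $n+1$. Then it stays in state $2$, and its weight is at most $\ell^{-K\nu(n)}\leq r$.
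\item It passes from $2$ to $1$ at time $n$. Then its weight is at most $g(x')\leq\pi^\beta r$.
\end{itemize}
Hence $\|A^{2n+1}(y)\|\leq(4\ell^{-3})^{2n+1}2^{2n+2}\pi^\beta r\leq r/4$. As $x'$ varies, the point $E^{2n+1}y=E^{n+1}x'$ covers an interval of length $2\delta\ell^{n+1}\geq\delta$.
\end{proof}

\subsection{The dimensions of the solenoid}
From now on, constants may depend on $\ell$ and $q$. We use two standard facts about a measure $\lambda$ on a Euclidean space. First, $I_q(\lambda,r)$ is comparable with $\sum_Q\lambda(Q)^q$, where $Q$ runs over the cubes of a grid of side $r$. Second, $I_q(\lambda,2r)$ is comparable with $I_q(\lambda,r)$. The constants do not depend on $\lambda$ or $r$.

\begin{proof}[Proof of Theorem~\ref{thsol}]
Let $A$ be given by Proposition~\ref{propcocycle}, and let $q\geq1+30/\beta$. Put $f_y(v)=b(y)+A(y)v$ and $f_y^m=f_{E^{m-1}y}\circ\dots\circ f_y$. The linear part of $f_y^m$ is $A^m(y)$.

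For $x\in\T$, the \emph{cylinders of generation $m$} over $x$ are the $\ell^m$ disjoint ellipses $f_y^m(\D)$ with $E^my=x$. The children of $f_y^m(\D)$ are the sets $f_y^m(f_{y'}(\D))$ with $Ey'=y$. We have $d\mu(x,v)=d\mu_x(v)\,dx$, where $\mu_x$ gives mass $\ell^{-m}$ to every cylinder of generation $m$.

Thus $\mu_x$ is the law of $\sum_{m\geq1}A(y_1)\cdots A(y_{m-1})b(y_m)$, where $y_1,y_2,\dots$ is a uniformly random backward orbit of $x$. For each choice of inverse branches, this series is locally a Lipschitz function of $x$, with a uniform constant. So $\mu_x$ and $\mu_{x'}$ can be coupled with displacement at most $C|x-x'|$. It follows that
\begin{equation}\label{fibre}
I_q(\mu,r)\asymp r^{q-1}\mathcal I(r),\qquad\text{where }\ \mathcal I(r)=\int_\T I_q(\mu_x,r)\,dx.
\end{equation}

\smallskip
\emph{The lower dimension.} By \eqref{omega}, part (c) of the proposition applies to arbitrarily large $n$. For $x$ in a set of measure at least $r^{1/\beta}$, there is a cylinder of diameter at most $r/2$ and mass $\ell^{-2n-1}\geq r^{6/K}$. So $\mathcal I(r)\geq r^{1/\beta+6q/K}$. Since
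\[
\frac{6q}K=\frac q{4\beta^2}\leq\frac{q-1}{4\beta},
\]
the bound on $\underline D_q(\mu)$ follows from \eqref{fibre}.

\smallskip
\emph{The upper dimension.} By \eqref{omega}, part (b) applies to arbitrarily large $n$. Put $\rho=\ell^{-(\beta+5)n}$ and $r=\ell^{-3}\rho$. Call a cylinder $f_y^m(\D)$ \emph{small} if $\|A^m(y)\|<\rho$, and \emph{terminal} if it is small and none of its ancestors is. The terminal cylinders over $x$ cover the support of $\mu_x$. By (b), they all have generation larger than $n$.

Let $Q$ be a square of side $r$. We claim that a cylinder $f_y^m(\D)$ that is not small has at most two children meeting $Q$. Indeed, $(f_y^m)^{-1}(Q)$ lies in a strip of width $\sqrt2\,r/\rho\leq2\ell^{-3}$. The set $f_{y'}(\D)$ lies within distance $3\ell^{-3}$ of $b(y')$. So the points $b(y')$ corresponding to the children that meet $Q$ lie in a strip of width $8\ell^{-3}$. Such a strip meets the circle $b(\T)$ in at most two arcs, of length at most an absolute constant times $\ell^{-3/2}$. The points $b(y')$ are spaced by $\pi/\ell$ along this circle, which proves the claim.

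Hence the number $N_m(Q)$ of terminal cylinders of generation $m$ that meet $Q$ is at most $2^m$. By H\"older's inequality with the weights $2^{-m}$,
\[
\mu_x(Q)^q\leq\Big(\sum_{m>n}N_m(Q)\ell^{-m}\Big)^q
\leq\sum_{m>n}2^{m(q-1)}N_m(Q)^q\ell^{-mq}
\leq\sum_{m>n}\Big(\frac4\ell\Big)^{m(q-1)}\ell^{-m}N_m(Q).
\]
A small cylinder has diameter at most $2\ell^3r$, so it meets a bounded number of squares of a grid of side $r$. Moreover,
\[
\int_\T\ell^{-m}\,\#\{y\in E^{-m}x:\|A^m(y)\|<\rho\}\,dx=\Leb\{\|A^m\|<\rho\}.
\]
Summing over $Q$, integrating in $x$ and using (a), we obtain
\[
\mathcal I(r)\leq C\rho^{\gamma/\beta}\sum_{m>n}\Big(\frac4\ell\Big)^{m(q-1)}\ell^{4m/\beta}.
\]
We have $4\leq\ell^{1/15}$ and $4/\beta\leq\frac2{15}(q-1)$. So the $m$-th term is at most $\ell^{-\frac45(q-1)m}$, and $\mathcal I(r)\leq C\rho^{\kappa}$ with
\[
\kappa=\frac1\beta-\frac1{\beta^2}+\frac{4(q-1)}{5(\beta+5)}
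\geq\frac1\beta+\frac{q-1}\beta\Big(\frac{16}{25}-\frac1{30}\Big)
\geq\frac1\beta+\frac{q-1}{2\beta}.
\]
Here we used $\beta\geq20$ and $1/\beta\leq(q-1)/30$. Since $\rho=\ell^3r$, the bound on $\overline D_q(\mu)$ follows from \eqref{fibre}.
\end{proof}

\subsection{The shortest distance}

\begin{proof}[Proof of Proposition~\ref{propdist}]
Write $I(r)=I_k(\mu,r)$. Invariance of $\mu$ and a union bound give
\begin{equation}\label{first}
\mu^k(m_n<r)\leq n^kI(r).
\end{equation}
We claim that, for any fixed $p>0$ and for $n^{-p}\leq r\leq1$,
\begin{equation}\label{second}
\mu^k\big(m_n>(\sqrt N+2)r\big)\leq C\,\frac{\log^2n}{n\,I(r)^{1/k}}.
\end{equation}

Split a grid of side $r$ into $3^N$ families, each consisting of cubes at mutual distance at least $2r$. One family $\mathcal Q$ satisfies $\sum_{Q\in\mathcal Q}\mu(Q)^k\geq I(r)/C$. We keep only its cubes that meet $X$, of which there are $O(r^{-N})$. As in \cite{GRS}, we use the Lipschitz functions $\varphi_Q=\max(0,1-d(\cdot,Q)/r)$. No two of them are positive at the same point.

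Let $Z_Q=\sum_i\varphi_Q\circ T^i$, where $i<n$ runs over the multiples of $\lceil\log^2n\rceil$, and let $v_Q=\int Z_Q\,d\mu$. Define
\[
S(x_1,\dots,x_k)=\sum_{Q\in\mathcal Q}\prod_{j=1}^kZ_Q(x_j).
\]
If $S>0$, then $m_n\leq(\sqrt N+2)r$. Also $\E S=\sum_Qv_Q^k\geq n^kI(r)/(C\log^{2k}n)$. By (H),
\[
\int Z_QZ_{Q'}\,d\mu\leq v_Qv_{Q'}+v_Q\mathbf 1_{Q=Q'}+Cn^2r^{-2}\vartheta^{\log^2n},
\]
and the last term is smaller than any power of $1/n$. Since $\E S^2=\sum_{Q,Q'}(\int Z_QZ_{Q'}\,d\mu)^k$, we get
\[
\var S\leq2^k\sum_Q\big(v_Q^k+v_Q^{2k-1}\big)+C\leq2^k\big(\E S+(\E S)^{2-1/k}\big)+C.
\]
Chebyshev's inequality gives $\mu^k(S=0)\leq C(\E S)^{-1/k}$ when $\E S\geq1$, and this bound is trivial otherwise. This proves \eqref{second}.

Let $\underline\tau=(k-1)\underline D_k(\mu)$ and $\overline\tau=(k-1)\overline D_k(\mu)$. Take $r_j\leq2^{-j}$ and $0<\tau_-<\tau_+$ such that all limit points of $\log I(r_j)/\log r_j$ lie in $(\tau_-,\tau_+)$. Put $n_j^\pm=\lceil r_j^{-\tau_\pm/k}\rceil$. By \eqref{first}, \eqref{second} and the Borel--Cantelli lemma, almost surely for all large $j$,
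\begin{equation}\label{bc}
m_{n_j^-}\geq r_j\qquad\text{and}\qquad m_{n_j^+}\leq(\sqrt N+2)r_j.
\end{equation}
Choose first a sequence $r_j$ along which the ratio tends to $\underline\tau$, and then one along which it tends to $\overline\tau$. Letting $\tau_\pm$ approach these limits in \eqref{bc} gives
\[
\limsup_{n\to\infty}\frac{\log m_n}{-\log n}\geq\frac k{\underline\tau},\qquad
\liminf_{n\to\infty}\frac{\log m_n}{-\log n}\leq\frac k{\overline\tau}.
\]
Finally, take $r_j=2^{-j}$, and let $\tau_-\uparrow\underline\tau$ and $\tau_+\downarrow\overline\tau$. Since $m_n$ is nonincreasing in $n$, \eqref{bc} gives the two opposite inequalities.
\end{proof}

\end{document}
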